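\documentclass[aps,prl,10pt,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Six-Point Color-Kinematics Duality Fixes the Four-Gluon Amplitude at Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which higher-derivative corrections to Yang--Mills theory preserve color-kinematics duality? We determine the possible four-gluon amplitudes of a dimension-independent, single-trace, tree-level effective theory. On a locus where two momenta coincide and six overlapping channels go on shell, one explicit six-point BCJ relation becomes independent of all five- and six-point contact terms. What remains is a quadratic identity for the four-point amplitude, which we solve to all orders. The amplitude is that of $(DF)^2+\mathrm{YM}$ theory, with its parameter $\alpha'$ set by the $F^3$ coupling, multiplied by $\exp\sum_kc_k(s^k+t^k+u^k)$ over odd $k\ge3$. This proves the resummation proposed by Carrasco, Lewandowski, and Pavao, determines the form of its prefactor, and excludes every other tensor structure. The four-point expansion terminates only if it is that of pure Yang--Mills theory, and it cannot converge beyond $1/|\alpha'|$. The theorem uses no supersymmetry, positivity, or worldsheet. It constrains four-point data and does not classify higher-point completions.
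\end{abstract}
\maketitle

Yang--Mills (YM) tree amplitudes obey the Kleiss--Kuijf (KK) and Bern--Carrasco--Johansson (BCJ) relations \cite{KK,BCJ}, which are the amplitude form of color-kinematics duality and the input to the double copy. It is natural to ask which effective field theories (EFTs) of gluons share them. At four points alone there are infinite families of solutions in several tensor structures \cite{CRYZ}. The difficulty is that a solution must also appear in the factorization channels of higher-point amplitudes obeying the same relations. Those amplitudes contain unknown contact terms whose number grows with the derivative order.

Two lines of work bear on the question. In the first, Broedel and Dixon showed that a single $F^3$ insertion respects the duality while the superstring $F^4$ operator does not \cite{BD}. A complete example containing $F^3$ is the kinematic factor of the open bosonic string \cite{HSW}, identified with the $(DF)^2+\mathrm{YM}$ theory \cite{JN,ACJS}. Carrasco, Lewandowski, and Pavao found by explicit low-order calculation that $F^3$ forces a tower of further operators. They proposed that the tower resums to this example, up to a symmetric factor \cite{CLP}. Finite-order bootstraps indicated that such factors exponentiate \cite{CEH1,CEH2,CP}. In the second line, maximal supersymmetry and a scalar parity condition \cite{EHM} were turned into all-order constraints on a single four-point function \cite{Sheng,Sung,HWWZ}.

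Our method comes from Sheng \cite{Sheng}. He repeats one external momentum and puts overlapping channels on shell, so that unknown terms drop out of a Ward identity and a cocycle survives. The three-parameter kinematics used below also appears in the master equation of Huang, Wan, Wang, and Zhou \cite{HWWZ}. Here we replace the Ward identity by a BCJ relation. This removes the need for supersymmetry and reaches every polarization structure.

\emph{Setting and result.---}Consider color-ordered tree amplitudes $A_n$ of massless gluons, given as formal derivative expansions that start with YM theory. They are gauge invariant and dimension independent, meaning that they are functions of Lorentz products constrained only by on-shell conditions and momentum conservation. At each order, $A_n$ is a sum of polynomials divided by products of distinct, mutually compatible planar invariants. Every residue is a product of amplitudes summed over gluon polarizations. Contact terms are otherwise arbitrary. The cubic amplitude is proportional to
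\begin{equation}
\begin{split}
A_3={}&(\ve_1\!\cdot\!\ve_2)(\ve_3\!\cdot\!k_1)+\text{cyclic}\\
&+2\alpha'(\ve_1\!\cdot\!k_2)(\ve_2\!\cdot\!k_3)(\ve_3\!\cdot\!k_1),
\end{split}\label{eq:A3}
\end{equation}
which defines the $F^3$ coupling $\alpha'$. We impose the KK and BCJ relations at four and six points.

Write $s_{ij}=2k_i\cdot k_j$ and $(s,t,u)=(s_{12},s_{13},s_{14})$. The four-point relations say that
\begin{equation}
A_4(1,2,3,4)=s_{13}\,\F
\end{equation}
with $\F$ invariant under all permutations of the gluons. Following Ref.~\cite{Chow}, split each polarization into a part $\ve_i^\perp$ orthogonal to all four momenta and a component $\eta_i=\ve_i\cdot n_i$ along their span, where
\begin{equation}
\begin{aligned}
\nu n_1&=tk_2-sk_3,& \nu n_2&=tk_1-sk_4,\\
\nu n_3&=tk_4-sk_1,& \nu n_4&=tk_3-sk_2,
\end{aligned}\label{eq:n}
\end{equation}
and $\nu^2=-stu$. Define
\begin{equation}
C_{ij}=\ve_i^\perp\!\cdot\ve_j^\perp+\eta_i\eta_j,\qquad
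f_{ij}=\ve_i^\perp\!\cdot\ve_j^\perp-\eta_i\eta_j .
\end{equation}
The result is that, with the YM coupling scaled out,
\begin{equation}
\boxed{\begin{aligned}
\F=U\Big\{&\sum_{s,t,u}\Big[\frac{C_{12}C_{34}}{s}+\frac{\alpha'f_{12}f_{34}}{1-\alpha's}\Big]\\
&-4\alpha'\eta_1\eta_2\eta_3\eta_4\Big\},
\end{aligned}}\label{eq:main}
\end{equation}
where the sum runs over the three pairings of the legs and
\begin{equation}
U=\exp\sum_{k=3,5,\dots}c_k\,(s^k+t^k+u^k).\label{eq:U}
\end{equation}
The expression in braces is the known amplitude of Refs.~\cite{HSW,JN,ACJS}. We derive it here without using that theory. All equations hold order by order, and complete proofs are in the Supplemental Material (SM).

\emph{Six overlapping channels leave one identity.---}Take $x_1+x_2+x_3+x_4=0$ and restrict the six-point invariants to
\begin{equation}
s_{i5}=s_{i6}=x_i,\quad s_{ij}=-x_i-x_j,\quad s_{56}=0,\label{eq:locus}
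\end{equation}
for $i,j\le4$. This is realized with $p_5=p_6$. The six channels $s_{ij5}$ vanish, and no two of them can occur in the same diagram. We choose polarizations for which legs $5$ and $6$ have no cubic coupling, so that $s_{56}$ is not a pole.

The SM constructs a BCJ relation whose coefficients are linear in the invariants and all vanish on \eqref{eq:locus}. It therefore annihilates every term that is regular there. Each of the six simple poles leaves a finite contribution, and their sum is
\begin{equation}
\sum_{i<j}(x_i+x_j)\sum_{\ve_P}\F(i,j,5,P)\,\F(P,k,l,6)=0,\label{eq:master}
\end{equation}
with $\{i,j,k,l\}=\{1,2,3,4\}$. Only four-point data remain.

\emph{Transverse gluons force a cocycle.---}A general $\F$ contains three scalar functions:
\begin{equation}
\begin{split}
\F={}&\sum_{s,t,u}\big[G(s|t)\,T_{12}T_{34}\\
&+H(s|t)(T_{12}\eta_3\eta_4+\eta_1\eta_2T_{34})\big]+K\eta_1\eta_2\eta_3\eta_4 .
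\end{split}\label{eq:GHK}
\end{equation}
Here $T_{ij}=\ve_i^\perp\cdot\ve_j^\perp$, the functions $G$ and $H$ are invariant under $t\leftrightarrow u$, and $K$ is fully symmetric. Put $\Gamma=sG$ and $B=s(G+H)/2$. Components of \eqref{eq:master} with six and with four gluons polarized orthogonally to all momenta combine into
\begin{equation}
B(x+y|z)\,\Gamma(x|y)=B(y|z)\,\Gamma(x|y+z).\label{eq:cocycle}
\end{equation}
This is a two-function version of the cocycle of Ref.~\cite{Sheng}. Its solutions are $B=U$ and $G=U/R(s)$, with $U$ as in \eqref{eq:U} and $R=s+O(s^2)$ arbitrary.

\emph{The remaining function is a quadratic.---}The factor $U$ cancels from \eqref{eq:master}. The component with six transverse gluons then reads
\begin{equation}
(x-y)R(x+y)=(x+y)[R(x)-R(y)].\label{eq:R}
\end{equation}
The only monomials solving this linear equation are $s$ and $s^2$. Factorization on \eqref{eq:A3} identifies $R=s-\alpha's^2$. The pole that is the tachyon of the bosonic string thus follows from massless consistency. A third component, with four equal null polarizations, determines $K$ and completes \eqref{eq:main}.

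\emph{The cubic coupling limits the expansion.---}Since $U(s,t)U(-s,-t)=1$, the purely transverse amplitude satisfies
\begin{equation}
\Gamma(s|t)\,\Gamma(-s|{-t})=\frac1{1-\alpha'^2s^2}\label{eq:reflection}
\end{equation}
for every choice of the $c_k$. If $\Gamma$ is holomorphic for $|s|,|t|,|u|<\Lambda^2$, then
\begin{equation}
|\alpha'|\Lambda^2\le1 .
\end{equation}
Equality is attained for $U=1$. No choice of higher operators can therefore push all singularities beyond the scale set by $F^3$. The same identity shows that a terminating four-point expansion has $\alpha'=0$ and $U=1$.

\emph{Scope of the classification.---}Equation~\eqref{eq:main} is a necessary condition. Known theories show that both kinds of parameter occur. The $(DF)^2+\mathrm{YM}$ theory has $U=1$, and single-trace heterotic gluon amplitudes have $\alpha'=0$ with $c_k$ proportional to odd zeta values \cite{ST}. Completions for arbitrary $c_k$ are not constructed here; Ref.~\cite{Sung2} treats that question with maximal supersymmetry. The proof needs transverse directions, so it does not cover amplitudes that satisfy the duality only in four dimensions. Theories exchanging additional massless fields are also outside its hypotheses. Within those hypotheses, the four-gluon amplitude has one free coupling at each odd order in the Mandelstam expansion relative to YM theory, and none at any even order.

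\section*{Data and code availability}
The argument relies on no data or computer calculation.

\clearpage
\onecolumngrid
\begin{center}\large\bfseries Supplemental Material\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S.\arabic{equation}}
\setcounter{secnumdepth}{1}

\section{Master identity from six overlapping channels}
\label{sm:master}

\begin{proposition}\label{prop:master}
Assume the setting of the Letter. Let the invariants lie on the locus \eqref{eq:locus} with generic $x_i$, and let
\begin{equation}
\ve_5\cdot\ve_6=\ve_5\cdot p_6=\ve_6\cdot p_5=0.\label{eq:decouple}
\end{equation}
Then \eqref{eq:master} holds, where $\ve_P$ runs over an orthonormal basis of physical polarizations of the exchanged gluon.
\end{proposition}

\begin{proof}
We work at a fixed order of the expansion, where all amplitudes are rational.

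\paragraph{BCJ relations as identities of functions.}
Attach a variable $z_k$ to each $k\in N=\{1,2,3,5,6\}$ and put $z_{kl}=z_k-z_l$. For an ordering $\pi$ of $N$ define
\[
[\pi]=\frac1{z_{\pi_1\pi_2}z_{\pi_2\pi_3}z_{\pi_3\pi_4}z_{\pi_4\pi_5}},\qquad
E_k=\sum_{l\in N\setminus k}\frac{s_{kl}}{z_{kl}} .
\]
These are the Parke--Taylor factors and scattering equations with leg $4$ at infinity. Let $W$ be the span of the $[\pi]$. By partial fractions, $W$ contains $\prod 1/z_{kl}$, taken over the edges of any spanning tree on $N$.

We use one standard fact \cite{BCJ,CHY}. At generic invariants, the solutions of the six-point KK and BCJ relations form a six-dimensional space. It is spanned by the vectors $([\pi])_\pi$ evaluated at the six solutions of $E_k=0$. Consequently $[\pi]\mapsto A_6(\pi,4)$ extends to a linear functional $A$ on $W$. Moreover $A[w]=0$ whenever $w$, with coefficients depending on the invariants, vanishes on those solutions.

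\paragraph{The relation.}
Let $Q_a=z_{a1}z_{a2}z_{a3}$ for $a=5,6$, and define
\begin{equation}
w=\frac{Q_5E_5-Q_6E_6-z_{56}\sum_{k\in N}z_k^2E_k}{Q_5Q_6}.\label{eq:w}
\end{equation}
This combination was suggested by Varchenko's determinant formula for hypergeometric integrals \cite{Var}, which is not needed below. It is symmetric under relabelings of $1,2,3$ and odd under $5\leftrightarrow6$. Momentum conservation gives
\begin{equation}
\sum_kE_k=\sum_kz_kE_k=0,\qquad \sum_kz_k^2E_k=-\sum_ks_{k4}z_k.\label{eq:sl2}
\end{equation}

We first show that $w\in W$. By \eqref{eq:sl2}, we may replace $z_k^2$ in \eqref{eq:w} by $z_{k1}z_{k2}$. This gives
\[
w=\frac{E_5}{z_{53}z_{61}z_{62}}-\frac{E_6}{z_{63}z_{51}z_{52}}+\frac{z_{23}z_{31}z_{56}}{Q_5Q_6}E_3 .
\]
Let $\epsilon_{ij}$ be antisymmetric with $\epsilon_{12}=\epsilon_{23}=\epsilon_{31}=1$. Using
\[
\sum_{i,j\le3}\frac{\epsilon_{ij}}{z_{5i}z_{6j}}=\frac{z_{12}z_{23}z_{31}z_{56}}{Q_5Q_6},
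\]
we obtain
\[
w=\sum_{i,j\le3}\frac{\epsilon_{ij}}{z_{12}z_{5i}z_{6j}}\,\big(E_3+\delta_{i3}E_5+\delta_{j3}E_6\big).
\]
The edges $12$, $5i$, $6j$ form a forest with two components. The parenthesis is the sum of $E_k$ over the component containing $3$. It therefore equals the sum of $s_{kl}/z_{kl}$ over the edges joining the two components, and every term is a spanning tree. Thus $w\in W$, with coefficients linear in the invariants, and $A[w]=0$.

Next we show that $w$ vanishes identically on the locus. Put $X=x_1+x_2+x_3=-x_4$ and $Z=z_1+z_2+z_3$. On the locus, $Q_5E_5$ and $Q_6E_6$ are the values at $z_5$ and $z_6$ of the same quadratic polynomial $\sum_{i\le3}x_i\prod_{j\le3,\,j\ne i}(z-z_j)$. Hence
\[
Q_5E_5-Q_6E_6=z_{56}\Big[X(z_5+z_6-Z)+\sum_{i\le3}x_iz_i\Big].
\]
The bracket equals $-\sum_ks_{k4}z_k$, so $w=0$ by \eqref{eq:sl2}. All coefficients of $w$ in a fixed basis of $W$ therefore vanish on the locus.

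\paragraph{Residues.}
For a three-element set $J\subset N$, set $z_k=z_P+\lambda\zeta_k$ for $k\in J$. For $w'\in W$, let $w'_J$ be the coefficient of $\lambda^{-2}$ as $\lambda\to0$. The coefficient $[\pi]_J$ vanishes unless $J$ is consecutive in $\pi$. In that case it is the product of the path function on $J$ and the path function with $J$ contracted to $P$. This is also the rule for planar factorization. The residue of $A[w']$ at $s_J=0$ is therefore obtained from $w'_J$ by replacing the two paths by four-point amplitudes and summing over $\ve_P$.

Take $J=\{1,2,5\}$ and $z_P=0$. The term $E_5/Q_6$ is $O(\lambda^{-1})$. Since $s_{16}+s_{26}+s_{56}=-s_{36}-s_{46}$, the other two terms give
\begin{equation}
w_J=\frac1{\zeta_{51}\zeta_{52}z_3}\Big[-\frac{s_{36}+s_{46}}{z_6}+\frac{s_{36}}{z_{63}}+\frac{s_{34}z_3+s_{46}z_6}{z_6z_{63}}\Big]
=\frac{s_J}{\zeta_{15}\zeta_{52}\;z_{P6}z_{63}} .\label{eq:collapse}
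\end{equation}
Here we used $s_{34}+s_{36}+s_{46}=s_J$. The symmetries of $w$ give the other five sets $\{i,j,5\}$ and $\{i,j,6\}$ with $i,j\le3$. These represent the six channels that vanish on the locus.

\paragraph{Restriction to the locus.}
Conditions \eqref{eq:decouple} do not involve the $s_{kl}$, so we impose them from the start. They make the cubic amplitude of legs $5$ and $6$ vanish. There is then no pole at $s_{56}=0$. Apart from the six $s_J$, every other channel equals $x_i$, $2x_i$ or $-x_i-x_j$ on the locus and is generically nonzero.

Distinct splittings of six legs into two triples are incompatible. Near a generic point of the locus we can therefore write
\[
A=\sum_J\frac{\ell_J}{s_J}+\ell_0,
\]
with regular functionals $\ell_J,\ell_0$ on $W$. For $\ell_J$ we take the residue functional, extended off $s_J=0$ by a linear projection of the invariants onto that hyperplane. Another extension would change only $\ell_0$. With this choice $\ell_J[w]$ depends only on $w_J$, and \eqref{eq:collapse} cancels the denominator $s_J$.

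We can now restrict $A[w]=0$ to the locus, where $\ell_0[w]$ vanishes. The set $\{i,j,5\}$, with $k$ the third element of $\{1,2,3\}$, contributes
\[
\sum_{\ve_P}A_4(i,5,j,P)A_4(P,6,k,4)=-x_4(x_i+x_j)\sum_{\ve_P}\F(i,j,5,P)\F(P,k,4,6).
\]
The set $\{i,j,6\}$ contributes the same expression with $5\leftrightarrow6$ and the opposite sign. Because $x_i+x_j=-(x_k+x_4)$, this is the term of the pair $\{k,4\}$ in \eqref{eq:master}, again multiplied by $-x_4$. Dividing by $-x_4$ proves the claim.
\end{proof}

\section{Tensor structures and polarizations on the locus}
\label{sm:tensors}

\paragraph{The three functions.}
The vectors \eqref{eq:n} satisfy $n_i^2=1$ and $n_i\cdot k_i=0$. Double transpositions permute them. Every permutation of the legs permutes them up to a common sign and multiples of $k_i$. The physical polarization space $k_i^\perp/k_i$ is the orthogonal sum of $\mathbb Cn_i$ and the space orthogonal to all four momenta. Invariance under the orthogonal group of the latter space, together with permutation symmetry, gives \eqref{eq:GHK}. The functions $G,H,K$ are formal sums of homogeneous rational functions, and
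\begin{equation}
G(s|t)=G(s|{-s-t}),\qquad H(s|t)=H(s|{-s-t}).\label{eq:crossing}
\end{equation}

Call a polarization a \emph{flavor} if it is a unit vector orthogonal to all momenta and to all other polarizations not equal to it. An amplitude vanishes unless each flavor occurs an even number of times. If legs $1,2$ share a flavor, then
\begin{equation}
\F=G(s|t)\,T_{34}+H(s|t)\,\eta_3\eta_4 .\label{eq:twoflavor}
\end{equation}
If legs $3,4$ also share a second flavor, then $A_4(1,3,2,4)=sG=\Gamma$. The possible poles of this amplitude are in $t$ and $u$. They have zero residue, because \eqref{eq:A3} vanishes on two different flavors. Hence $\Gamma$ is a power series in $s$ and $t$.

In YM theory, with a flavor on legs $1,2$, the amplitude $A_4(1,3,2,4)$ is the Compton amplitude. We normalize it to
\[
\ve_3\cdot\ve_4+\frac{2(\ve_3\cdot k_1)(\ve_4\cdot k_2)}{t}+\frac{2(\ve_3\cdot k_2)(\ve_4\cdot k_1)}{u}.
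\]
On $\ve_3=n_3$, $\ve_4=n_4$ this equals $\frac{s-t}{2t}-\frac u{2s}-\frac{(s-t)^2}{2st}=1$, so the Compton amplitude is $C_{34}$. Thus $G$ and $H$ both start with $1/s$, and $\Gamma$ and $B$ both start with $1$. The same substitution shows that
\begin{equation}
f_{12}=\ve_1\cdot\ve_2-\frac{2(\ve_1\cdot k_2)(\ve_2\cdot k_1)}{s}.\label{eq:f}
\end{equation}

\paragraph{Momenta.}
Choose orthogonal complex vectors $v_1,\dots,v_4$ with $v_i^2=x_i$, and put
\[
p_5=p_6=q=\tfrac12(v_1+v_2+v_3+v_4),\qquad p_i=v_i-q .
\]
These momenta are null, sum to zero, and realize \eqref{eq:locus}. The polarization space $\E=q^\perp/q$ is the orthogonal sum of a plane $\E_2$, coming from the span of the $v_i$, and a space of flavors. Define
\[
\tau_{ij}=x_jv_i-x_iv_j,\qquad \tau_{ij}^2=x_ix_j(x_i+x_j),
\]
and let $n_{ij}$ be a unit vector along $\tau_{ij}$. For complementary pairs, $n_{ij}$ and $n_{kl}$ form an orthonormal basis of $\E_2$. Let $r_{ij}$ be the reflection of $\E$ along $n_{ij}$. Then $r_{ij}=-r_{kl}$ on $\E_2$.

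\paragraph{Polarizations.}
Let $\sigma_i$ be the reflection of spacetime along $v_i$, so that $\sigma_iq=-p_i$. We label all polarizations by vectors of $\E$:
\[
\ve_5=e_5,\qquad \ve_6=e_6,\qquad \ve_i=\sigma_ie_i .
\]
Consider a factor of \eqref{eq:master} with legs $i,j,P$ and one leg of momentum $q$. Its incoming momenta are $p_i$, $p_j$, $q$ and $q-v_i-v_j$, and its invariants are $x_i$, $x_j$ and $-x_i-x_j$. In this factor we write $\ve_P=\sigma_i\sigma_je_P$.

The maps $-\sigma_i$, $-\sigma_j$ and $\sigma_i\sigma_j$ permute the four momenta by the three double transpositions. They therefore carry the vector $n$ of the leg $q$, which is $n_{ij}$ up to sign, to the vectors $n$ of the other legs. Also, $\sigma_i$ and $\sigma_j$ fix all transverse vectors. We obtain three rules.
\begin{enumerate}
\item[(a)] For each leg, $\ve^\perp$ is the part of $e$ orthogonal to $n_{ij}$. Up to a common sign, $\eta=e\cdot n_{ij}$ for the legs $q$ and $P$, and $\eta=-e\cdot n_{ij}$ for the legs $i$ and $j$.
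\item[(b)] For the pairs $\{i,j\}$ and $\{q,P\}$, with labels $e$ and $e'$, we have $C=e\cdot e'$ and $f=e\cdot r_{ij}e'$. For the other four pairs these two expressions are interchanged.
\item[(c)] The labels of the exchanged gluon in the two factors differ by $\sigma_1\sigma_2\sigma_3\sigma_4$. This map is $-1$ on $\E_2$ and $+1$ on flavors.
\end{enumerate}
In every configuration below, leg $5$ carries a flavor that leg $6$ does not carry. Since $p_5=p_6$, conditions \eqref{eq:decouple} hold.

\section{All-order solution}
\label{sm:solution}

\begin{theorem}\label{thm:main}
Let a dimension-independent, gauge-invariant, local, single-trace tree-level gluon EFT start with YM theory, have cubic amplitude \eqref{eq:A3}, and factorize on gluons. If its four- and six-point amplitudes obey the KK and BCJ relations, then $\F$ is given, as a formal series, by \eqref{eq:main} and \eqref{eq:U} for unique constants $c_3,c_5,\dots$.
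\end{theorem}

\begin{proof}
Write $y_j=x_1+x_j$ for $j=2,3,4$. We name each term of \eqref{eq:master} by the pair that accompanies leg $5$.

\paragraph{Three flavors.}
Give different flavors to the pairs of legs $\{5,1\}$, $\{6,2\}$ and $\{3,4\}$. The terms $23$ and $24$ vanish. The terms $12$, $34$, $13$ and $14$ give, in that order,
\begin{equation}
y_2G(x_1|x_2)G(y_2|x_3)-y_2G(y_2|x_3)G(x_2|x_1)+y_3G(x_1|x_3)G(x_2|x_4)+y_4G(x_1|x_4)G(x_2|x_3)=0.\label{eq:I}
\end{equation}

\paragraph{Two flavors.}
Keep the flavors of $\{5,1\}$ and $\{3,4\}$, and take $e_6=\tau_{34}$ and $e_2=\tau_{13}$. Put $S=G+H$ and
\[
\chi=e_2\cdot e_6=-x_1x_3x_4 .
\]
The terms $23$ and $24$ again vanish. We evaluate the others using \eqref{eq:twoflavor} and rules (a)--(c).

In the term $12$, the vector $e_6$ lies along $n_{34}$. The second factor therefore selects an exchanged label along $n_{34}$, which is transverse in the first factor. Including the sign from (c), the term is $-y_2G(x_1|x_2)H(y_2|x_3)\chi$.

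In the term $34$, the vector $e_6$ is transverse in the factor containing legs $1,2,6$. The term is $-y_2G(y_2|x_3)G(x_2|x_1)\chi$.

In the term $13$, the vector $e_2$ is transverse in the factor containing legs $2,4,6$. The term is $y_3G(x_1|x_3)G(x_2|x_4)\chi$.

The term $14$ is
\[
y_4G(x_1|x_4)\Big[G(x_2|x_3)\chi-S(x_2|x_3)\frac{(\tau_{13}\cdot\tau_{23})(\tau_{34}\cdot\tau_{23})}{\tau_{23}^2}\Big].
\]
We have $\tau_{13}\cdot\tau_{23}=x_1x_2x_3$ and $\tau_{34}\cdot\tau_{23}=-x_2x_3x_4$. The fraction therefore equals $\chi x_2/(x_2+x_3)=-\chi x_2/y_4$.

Add the four terms, divide by $\chi$, and subtract \eqref{eq:I}. The result is
\[
y_2S(y_2|x_3)\,G(x_1|x_2)=x_2S(x_2|x_3)\,G(x_1|x_4).
\]
By \eqref{eq:crossing}, $G(x_1|x_4)=G(x_1|x_2+x_3)$. This is \eqref{eq:cocycle} with $(x,y,z)=(x_1,x_2,x_3)$.

\paragraph{Solution of the cocycle.}
Let $b$ and $\gamma$ be the parts of $\log B$ and $\log\Gamma$ of degree $d\ge1$. Then $b$ is rational, $\gamma$ is polynomial, and
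\begin{equation}
b(x+y|z)-b(y|z)=\gamma(x|y+z)-\gamma(x|y).\label{eq:additive}
\end{equation}
Differentiating in $x$ at $x=0$ gives
\[
\partial_yb(y|z)=h'(y+z)-h'(y),
\]
where $h$ is the multiple of $y^d$ with $h'(y)=\partial_x\gamma(x|y)|_{x=0}$. Hence
\[
b(y|z)=h(y+z)-h(y)+h_1(z)
\]
for another monomial $h_1$ of degree $d$. Invariance under $z\mapsto-y-z$ says that $h(-z)-h_1(z)$ takes the same value at $z$ and at $-y-z$. It is therefore constant, and zero by homogeneity.

Setting $y=0$ in \eqref{eq:additive} now gives
\[
\gamma(s|t)=h(-u)-h(t)+h_2(s)
\]
for some monomial $h_2$. Invariance under $t\leftrightarrow u$ requires $h(t)+h(-t)=h(u)+h(-u)$. Thus $h$ is odd, and
\[
b=-h(s)-h(t)-h(u),\qquad \gamma-b=h_2(s)+h(s).
\]
For $d=1$ the function $b$ vanishes. Summing over $d$, we obtain
\[
B=U,\qquad G=U/R(s),\qquad R=s+O(s^2),
\]
with $U$ of the form \eqref{eq:U}. The constants $c_k$ are determined by $B$.

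\paragraph{The quadratic.}
In each term of \eqref{eq:master}, the two factors of $U$ multiply to $\exp\sum_kc_k(x_1^k+x_2^k+x_3^k+x_4^k)$. Indeed, the odd powers of $x_i+x_j$ and of its negative cancel. So $\F/U$ also satisfies \eqref{eq:master}.

Inserting $G=1/R(s)$ into \eqref{eq:I} and using $y_3+y_4=x_1-x_2$ gives \eqref{eq:R}. A monomial $s^n$ solves that equation exactly when
\[
\frac{x^n-y^n}{x-y}=(x+y)^{n-1}.
\]
For $n\ge3$ the coefficients of $x^{n-2}y$ are $1$ and $n-1$, so this fails. Therefore $R=s-\beta s^2$ for a constant $\beta$. With $g(s)=\beta/(1-\beta s)$ we have
\[
G/U=\frac1s+g(s),\qquad H/U=\frac1s-g(s).
\]
Equivalently,
\begin{equation}
\F/U=\sum_{s,t,u}\Big[\frac{C_{12}C_{34}}s+g(s)f_{12}f_{34}\Big]+\kappa\,\eta_1\eta_2\eta_3\eta_4,\label{eq:kappa}
\end{equation}
where $\kappa$ is a symmetric function that remains to be found.

\paragraph{The cubic coupling.}
Put a flavor on legs $3,4$. By \eqref{eq:kappa} and \eqref{eq:f}, and because $U=1$ at $s=0$, the residue of $A_4(1,2,3,4)$ at $s=0$ is
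\[
t\big[C_{12}-2\beta(\ve_1\cdot k_2)(\ve_2\cdot k_1)\big].
\]
The cubic amplitude of the two flavored legs is proportional to $\ve_P\cdot k_3$. The same residue is therefore proportional to \eqref{eq:A3} with its third polarization replaced by $k_3$, namely
\[
\tfrac t2\big[\ve_1\cdot\ve_2-2\alpha'(\ve_1\cdot k_2)(\ve_2\cdot k_1)\big]+(\ve_1\cdot k_2)(\ve_2\cdot k_3)-(\ve_1\cdot k_3)(\ve_2\cdot k_1).
\]
Comparing the terms with two and with four momenta gives $\beta=\alpha'$.

\paragraph{One flavor.}
Keep only the flavor of $\{5,1\}$, and take $e_2=e_3=e_4=e_6=e$, a null vector of $\E_2$. For $\{j,k,l\}=\{2,3,4\}$ put
\[
\rho_j=e\cdot r_{kl}e=-2(e\cdot n_{kl})^2,\qquad
\kappa_j=\kappa(x_k,x_l,y_j),\qquad g_1=g(x_1),\qquad G_1=\frac1{x_1}+g_1 .
\]
We apply \eqref{eq:master} to \eqref{eq:kappa}.

In the term $1j$, rule (b) gives the first factor as $e\cdot(r_{1j}/x_1+g_1)e_P$. By (c), the second factor is evaluated on the exchanged label
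\[
e'=(r_{kl}/x_1-g_1)e,\qquad e\cdot r_{kl}e'=-g_1\rho_j,\qquad e'\cdot n_{kl}=-G_1\,e\cdot n_{kl}.
\]
All products containing $e\cdot e$ vanish, and the term is
\[
-y_j\rho_j^2\Big[g_1\Big(\frac1{x_k}+\frac1{x_l}+g(y_j)\Big)+\frac{G_1\kappa_j}4\Big].
\]
In the term $kl$ the exchanged gluon carries the flavor. Its two factors are $g(y_j)\rho_j$ and $-\rho_j/x_j$, and its weight is $-y_j$. Now use
\[
g(y_j)\Big(\frac1{x_j}-g_1\Big)=\frac{g_1}{x_j},\qquad g_1=\beta x_1G_1 .
\]
After division by $G_1$, the sum of all six terms is
\begin{equation}
\sum_{j=2}^4y_j\rho_j^2\Big[\beta x_1\Big(\frac1{x_j}-\frac1{x_k}-\frac1{x_l}\Big)-\frac{\kappa_j}4\Big]=0 .\label{eq:III}
\end{equation}
Set $\kappa=-4\beta+\delta$, $Y_j=y_j\rho_j$ and $m_j=x_1x_j+x_kx_l$. Since $x_k+x_l=-y_j$, Eq.~\eqref{eq:III} becomes
\begin{equation}
\frac{4\beta}{x_2x_3x_4}\sum_jm_jY_j^2=\sum_j\frac{\delta_j}{y_j}Y_j^2 .\label{eq:IIIb}
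\end{equation}
The same equation holds for the other null direction $\bar e$ of $\E_2$. We normalize $e\cdot\bar e=1$ and denote the corresponding quantities by bars.

\paragraph{The left side of \eqref{eq:IIIb} vanishes.}
Write $e=\sum_i\xi_iv_i$, so that $\sum_ix_i\xi_i=0$. Then
\[
(e\cdot n_{ij})^2=\frac{x_ix_j(\xi_i-\xi_j)^2}{x_i+x_j}.
\]
Since $e$ is null, $(e\cdot n_{1j})^2=-(e\cdot n_{kl})^2$. It follows that
\[
Y_j=x_1x_j(\xi_1-\xi_j)^2+x_kx_l(\xi_k-\xi_l)^2,\qquad
\sum_jY_j=\Big(\sum_ix_i\Big)\Big(\sum_ix_i\xi_i^2\Big)-\Big(\sum_ix_i\xi_i\Big)^2=0 .
\]
Likewise $\sum_j\bar Y_j=0$. For any unit vector $n\in\E_2$ we have $2(e\cdot n)(\bar e\cdot n)=1$. Hence $\rho_j\bar\rho_j=1$ and $Y_j\bar Y_j=y_j^2$. Expanding $Y_j\bar Y_j=(Y_k+Y_l)(\bar Y_k+\bar Y_l)$ gives
\begin{equation}
Y_k\bar Y_l+Y_l\bar Y_k=y_j^2-y_k^2-y_l^2=2m_j .\label{eq:triangle}
\end{equation}
Therefore
\[
2\sum_jm_jY_j^2=\sum_l\bar Y_l\,Y_jY_k(Y_j+Y_k)=-Y_2Y_3Y_4\sum_l\bar Y_l=0,
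\]
and similarly $\sum_jm_j\bar Y_j^2=0$.

\paragraph{The last function vanishes.}
Both vectors $(m_j)_j$ and $(\delta_j/y_j)_j$ are annihilated by the two rows $(Y_j^2)_j$ and $(\bar Y_j^2)_j$. These rows are independent. Otherwise $\rho_j^4$ would not depend on $j$, whereas \eqref{eq:triangle} shows that
\[
\frac{\rho_2}{\rho_3}+\frac{\rho_3}{\rho_2}=\frac{2m_4}{y_2y_3}
\]
is not constant. The two vectors are therefore proportional. For each homogeneous component of $\delta$,
\[
\delta_2\,y_3m_3=\delta_3\,y_2m_2 .
\]
Regard $x_2,x_3,x_4$ as independent variables. Then $\delta_2$ is a rational function of $x_3,x_4$, and $\delta_3$ is a rational function of $x_2,x_4$. The polynomial
\[
m_2=(x_3-x_2)(x_4-x_2)-2x_2^2
\]
is irreducible and involves all three variables. It does not divide $y_3m_3$, and it cannot divide the numerator or denominator of a nonzero function of only two of the variables. Unique factorization forces $\delta=0$. Thus $\kappa=-4\alpha'$, and \eqref{eq:kappa} becomes \eqref{eq:main}.
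\end{proof}

\section{Consequences and role of the assumptions}
\label{sm:scope}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(i)] If $A_4$ has only finitely many nonzero orders, it is the YM amplitude.
\item[(ii)] If $\Gamma$ is the Taylor series of a function holomorphic for $|s|,|t|,|u|<\Lambda^2$, then $|\alpha'|\Lambda^2\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The theorem gives $\Gamma=U/(1-\alpha's)$. Since $\log U$ is odd,
\[
(1-\alpha'^2s^2)\,\Gamma(s|t)\,\Gamma(-s|{-t})=1.
\]
In case (i), all three factors are polynomials and hence constants. Therefore $\alpha'=0$ and $U=1$.

In case (ii), the domain is connected and invariant under $(s,t)\mapsto(-s,-t)$, so the identity holds throughout it. If $|\alpha'|\Lambda^2>1$, the domain contains the point $s=1/\alpha'$, $t=u=-s/2$. The left side vanishes there, which is a contradiction.
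\end{proof}

\paragraph{Four-dimensional helicities.}
Let $n_\perp$ be a transverse unit vector and restrict to $\ve_i^\pm=(n_\perp\pm in_i)/\sqrt2$. Equation~\eqref{eq:main} gives
\[
\F_{--++}=-U\,\frac{s}{tu}\Big(1-\frac{\alpha'^2tu}{1-\alpha's}\Big),\qquad
\F_{+++-}=\alpha'U,\qquad
\F_{++++}=\alpha'U\Big(\sum_{s,t,u}\frac1{1-\alpha's}-1\Big).
\]
When $\alpha'\ne0$, the single-minus amplitude therefore determines the entire four-gluon amplitude.

\begin{center}\small
\begin{tabular}{p{0.27\linewidth}p{0.66\linewidth}}
\toprule
Hypothesis & Where it enters\\
\midrule
Four-point KK and BCJ & Reduces all orderings to one symmetric tensor $\F$.\\
Six-point KK and BCJ & Supplies the relation $A[w]=0$. No five-point relation is imposed separately.\\
Locality & Excludes products of overlapping poles, so that the remainder $\ell_0$ is regular.\\
Gluon exchange only & Makes \eqref{eq:master} a closed equation for $\F$.\\
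Dimension independence & Provides three flavors and limits $\F$ to the structures in \eqref{eq:GHK}.\\
Nonzero YM coupling & Makes $\Gamma$ and $B$ invertible, so that \eqref{eq:cocycle} has a logarithm.\\
Convergence & Used only in part (ii) of the corollary.\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{A deformation excluded at six points.}
Multiplying the YM amplitude by $1+c\,(stu)^2$ with $c\ne0$ preserves gauge invariance, locality, the four-point residues, and the four-point KK and BCJ relations. The logarithm of this factor has a nonzero term of even degree. By Theorem~\ref{thm:main}, no choice of five- and six-point contact terms makes the resulting six-point amplitude obey the duality. The same argument excludes every symmetric prefactor of the YM or $(DF)^2+\mathrm{YM}$ amplitude that starts with $1$ and is not of the form \eqref{eq:U}.

\end{document}
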